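\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exam}[Thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ext}{{\textstyle\bigwedge^{2}}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\KL}{KL}

\title{Lumpings of Markov chains, exact asymptotics of the entropy loss, and exponential convergence of the entropic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Applying a function to every state of a finite Markov chain discards information. Geiger and Temmel showed that, for a stationary, irreducible and aperiodic chain, the entropy lost in a block of length $n$ is either bounded or of linear order. We prove that, for every finite chain, every initial distribution and every function, it is the sum of a linear term, a periodic term and an exponentially small remainder. In particular, the block estimates of the entropy rate converge exponentially for every stationary finite hidden Markov model, with no positivity, unifilarity or path-mergeability hypothesis. In the stationary setting, we bound the remainder explicitly in terms of an observation time, with an exponent that is optimal up to an absolute factor. We also determine the exponent of each individual lumping up to a factor of four.
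\end{abstract}

\noindent Keywords: lumping, entropy loss, hidden Markov model, entropy rate, merging of opinions, higher-order Markov chain

\medskip
\noindent MSC 2020: 60J10 (94A17 60G10 60G35)

\tableofcontents

\section{Introduction}

A \emph{lumping} applies a fixed function to each state of a Markov chain. Every hidden Markov model with finite state and observation spaces arises in this way. The \emph{entropy loss} in a block is the information about the states in the block that their images do not reveal. For stationary, irreducible and aperiodic finite chains, Geiger \& Temmel~\cite[Theorem~1]{GT} proved a dichotomy. If two paths with the same image can split and merge again, then the loss grows linearly and the number of preimages grows exponentially. Otherwise, both are bounded. They left open whether irreducibility and aperiodicity are needed.

Our first result sharpens this dichotomy to an asymptotic expansion and assumes only that the state space is finite. The loss equals a linear term plus a periodic term, up to an exponentially small remainder. The slope is positive exactly if paths can split and merge in a recurrent class that the chain can reach. The statement about preimages extends to all irreducible chains, but not to reducible ones.

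The difficult part is the remainder. It measures how fast the usual finite-block bounds approach the entropy rate of the lumped process. Birch~\cite{Birch} proved exponential convergence for positive transition matrices in 1962. Later work replaced positivity by other hypotheses, such as the path-mergeability of Travers~\cite{Travers}, who pointed out that no bound was available for all finite hidden Markov models. Our second result is such a bound. Its exponent is the reciprocal of an \emph{observation time}, which is finite for every lumping. Only the absolute constant in this exponent can be improved.

Our third result concerns an individual stationary lumping. We enclose its remainder between the first and the fourth power of a submultiplicative sequence, and show that both powers are optimal. Consequently, the remainder either vanishes eventually, which is the case of higher-order lumpability, or lies between two decaying exponentials.

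\section{Main results}

\subsection{Preliminaries}

We write $\N:=\{1,2,\dots\}$, $[n,m]:=\{n,\dots,m\}$ and $[n]:=[1,n]$, and $Z_A:=(Z_n)_{n\in A}$ for a process $Z$. Entropy $H$, mutual information $I$ and relative entropy $\KL$ are measured in bits, and $\ld$ is the binary logarithm. We use their basic properties from~\cite{CT}.

Let $\cY$ be a finite alphabet and $\Omega:=\cY^{\N}$. For a finite signed measure $m$ on $\Omega$ and a word $w$ of length $|w|$, let $m(w)$ be the mass of the sequences beginning with $w$. Define the measure $S_wm$ by $(S_wm)(A):=m(wA)$, so that $S_{wv}=S_vS_w$. If $\beta$ is a non-negative measure and $\beta(w)>0$, then
\[
 \beta_w:=S_w\beta/\beta(w)
\]
is the \emph{prediction} of $\beta$ after $w$. The total variation norm is $\norm{m}$, normalised so that probability measures have norm $1$. We have
\begin{equation}\label{eq:norms}
 \sum_{|w|=n}\norm{S_wm}=\norm{m}
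 \qquad\text{and}\qquad
 \norm{m}_\ell:=\sum_{|u|=\ell}|m(u)|\le\norm{m}\,.
\end{equation}

\subsection{Setting}

Let $X=(X_n)_{n\ge0}$ be a time-homogeneous Markov chain on a set $\cX$ of $N$ states, with arbitrary transition matrix $P$ and arbitrary initial distribution $\nu$. Let $g:\cX\to\cY$ be a function, acting on tuples coordinate-wise, and put $Y_n:=g(X_n)$. We call $(P,g)$ a \emph{lumping} and set $B:=\max_y|g^{-1}(y)|$.

Let $d$ be the least common multiple of the periods of the recurrent classes of $P$. By Perron--Frobenius theory, there are $\sigma\in(0,1)$ and a $d$-periodic sequence $(\pi_t)_{t\in\mathbb{Z}}$ of distributions with
\begin{equation}\label{eq:mixing}
 \nu P^t=\pi_t+O(\sigma^t)\,.
\end{equation}
The average $\pi:=\frac1d\sum_{t=1}^d\pi_t$ is invariant. Its support is the union of the recurrent classes that $X$ can reach.

A \emph{path} is a sequence of states whose consecutive transitions have positive probability. Following~\cite{GT}, the \emph{split-merge index} $\cK$ is the least $n\in\N$ for which there are two paths $(\check x,\mathbf{x}',\hat x)$ and $(\check x,\mathbf{x}'',\hat x)$ with
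\[
 \mathbf{x}',\mathbf{x}''\in\cX^n,\qquad \mathbf{x}'\ne\mathbf{x}'',\qquad g(\mathbf{x}')=g(\mathbf{x}''),\qquad \pi(\check x)>0\,.
\]
If there is no such $n$, then $\cK:=\infty$. The last condition is void for irreducible $P$. The \emph{preimage count} $T_n$ is the number of paths with image $Y_{[n]}$.

Let $\mathsf{P}_x$ be the law of $Y_\N$ given $X_0=x$, and let $W$ be the linear span of the $\mathsf{P}_x$. Since
\[
 S_y\mathsf{P}_x=\sum_{x'\in g^{-1}(y)}P(x,x')\,\mathsf{P}_{x'}\,,
\]
every $S_w$ maps $W$ into itself.

\begin{Def}\label{def:tau}
For $\ell\in\N$, let $\gamma_\ell$ be the largest $\gamma\in[0,1]$ such that
\[
 \norm{m}_\ell\ge\gamma\norm{m}\qquad\text{for all $m\in W$ with $m(\Omega)=0$.}
\]
The \emph{observation time} of the lumping is $\tau:=\min_{\ell\in\N}\ell/\gamma_\ell^2\ge1$.
\end{Def}

Thus, the first $\ell$ symbols reveal at least a fraction $\gamma_\ell$ of the total variation distance between any two predictions. Initial distributions that induce the same law of $Y_\N$ are identified in $W$. For this reason, finiteness of $\tau$ is automatic.

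\begin{Prop}\label{prop:tau}
Every lumping has $\gamma_N>0$, and hence $\tau<\infty$. If all entries of $P$ are integer multiples of $1/Q$, with $Q\in\N$, then $\tau\le N^3(N!)^2Q^{2N(N-1)}$.
\end{Prop}

The proof is in section~\ref{sec:proof:tau}.

\subsection{Asymptotics of the entropy loss}

Our first main result holds for every lumping and every initial distribution.

\begin{Thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] There are $\Lambda\ge0$, a $d$-periodic sequence $(E_n)$ and $\rho<1$ such that
\begin{equation}\label{eq:expansion}
 H(X_{[n]}|Y_{[n]})=n\Lambda+E_n+O(\rho^n)\,.
\end{equation}
The block entropy $H(Y_{[n]})$ has an expansion of the same form.
\item[(b)] We have $\Lambda>0$ if and only if $\cK<\infty$.
\item[(c)] Let $P$ be irreducible. If $\cK=\infty$, then $T_n\le B^2$ for all $n$. If $\cK<\infty$, then
\[
 \Prob\Bigl(\liminf_{n\to\infty}\sqrt[n]{T_n}\ge2^\Lambda\Bigr)=1\,.
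\]
\end{enumerate}
\end{Thm}

The proof is in section~\ref{sec:proof:main}. For a stationary, irreducible and aperiodic chain, parts~(b) and~(c) give~\cite[Theorem~1]{GT}, and part~(a) says that $H(X_{[n]}|Y_{[n]})-n\Lambda$ converges exponentially fast. The constant $2^\Lambda$ is attained when $X$ is iid and uniform on $\cY\times[B]$ and $g$ is the first coordinate. Part~(c) needs irreducibility:

\begin{Exam}
Let $\cX=\{0,1\}\times[3]$, let $g$ be the first coordinate and let $\nu$ be uniform. From $(y,1)$ and $(y,2)$, the chain jumps to a uniform state of $\cX$. From $(y,3)$, it jumps to a uniform state of $\{0,1\}\times\{3\}$. As $g$ is injective on the only recurrent class, $\cK=\infty$ and $\Lambda=0$. Yet the transient states alone give $T_n\ge2^n$.
\end{Exam}

\subsection{Convergence of the entropic bounds}

In this section and the next, $X$ is stationary, but may be reducible or periodic. Let $h$ be the entropy rate of $Y$, and put
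\[
 U_n:=H(Y_n|Y_{[0,n-1]})\,,\qquad L_n:=H(Y_n|Y_{[n-1]},X_0)\,,
\]
with $U_0:=H(Y_0)$. Then $U_n$ decreases to $h$, and $L_n\le h\le U_n$ for $n\in\N$~\cite[Theorem~4.5.1]{CT}. Define the \emph{remainder}
\[
 R_n:=\sum_{j\ge n}(U_j-h)\,.
\]
Our second main result makes~\eqref{eq:expansion} explicit.

\begin{Thm}\label{thm:stationary}
Let $X$ be stationary and $E:=I(X_0;X_1)-R_0$. For all $n\in\N$,
\begin{equation}\label{eq:stationary}
 H(X_{[n]}|Y_{[n]})=n\Lambda+E+R_n
\end{equation}
and
\begin{equation}\label{eq:bound}
 0\le U_n-h\le R_n\le\sum_{j\ge n}(U_j-L_j)\le6\sqrt{B}\;2^{-n/(512\tau)}\,.
\end{equation}
\end{Thm}

The proof is in section~\ref{sec:proof:stationary}. The bound involves neither the mixing time nor the stationary distribution of $X$. Its exponent has the right order:

\begin{Exam}\label{ex:xor}
Let $(\xi_n)$ be iid signs with mean $\delta\in(0,2^{-1/2}]$. Put $X_n:=(\xi_{n-1},\xi_n)$ and $Y_n:=\xi_{n-1}\xi_n$. This chain is irreducible and aperiodic. We show in section~\ref{sec:proof:examples} that $\tau\le\delta^{-2}$ and
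\[
 \lim_{n\to\infty}\sqrt[n]{R_n}=\sqrt{1-\delta^2}\ge2^{-1/\tau}\,.
\]
Hence, $512$ cannot be replaced by a number below $1$. As $\delta\to0$, the rate tends to $1$ and $\tau\to\infty$, while the positive entries of $P$ tend to $1/2$. Thus, no exponential rate can depend only on $g$, the transition graph and a lower bound on the positive entries of $P$.
\end{Exam}

\subsection{The rate of an individual lumping}

A stationary lumping is \emph{weakly $k$-lumpable} if $Y$ is a Markov chain of order $k$. This is equivalent to $U_k=h$~\cite[Proposition~6]{GT}, that is, to $R_k=0$. We now relate the size of $R_n$ to an algebraic quantity.

Let $q$ be the law of $Y_\N$, and let $V\subseteq W$ be the span of all $S_vq$. The operators $S_y$ on $V$ form the minimal linear representation of $Y$. Put $m\wedge m':=m\otimes m'-m'\otimes m$. Let $\Ext V$ be the span of these measures for $m,m'\in V$, with the total variation norm on $\Omega\times\Omega$. The operator $\Ext S_w$ sends $m\wedge m'$ to $S_wm\wedge S_wm'$. Using operator norms, define
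\[
 \psi_n:=\sum_{|w|=n}\norm{\Ext S_w}^{1/2}\,.
\]
As $\psi_{n+k}\le\psi_n\psi_k$, the limit $\varrho:=\lim_n\psi_n^{1/n}=\inf_n\psi_n^{1/n}$ exists.

\begin{Thm}\label{thm:individual}
Let $X$ be stationary. There are constants $c,C>0$, depending on $(P,g)$ and $\nu$, such that
\begin{equation}\label{eq:twosided}
 c\,\psi_n^4\le R_n\le C\,\psi_n\qquad\text{for all }n\in\N\,.
\end{equation}
We have $\varrho\le2^{-1/(512\tau)}<1$. Moreover, $\varrho=0$ if and only if the lumping is weakly $k$-lumpable for some $k$.
\end{Thm}

The proof is in section~\ref{sec:proof:individual}. By~\eqref{eq:twosided}, all limit points of $\sqrt[n]{R_n}$ lie in $[\varrho^4,\varrho]$. In particular, faster than exponential convergence forces $Y$ to be a higher-order Markov chain. Example~\ref{ex:xor} has $\varrho=\sqrt{1-\delta^2}$, so the upper bound in~\eqref{eq:twosided} admits no larger power. The lower bound admits no smaller power:

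\begin{Exam}\label{ex:noise}
Let $Z$ be the stationary symmetric Markov chain on $\{\pm1\}$ with second eigenvalue $\lambda\in(0,1)$. Let $(\xi_n)$ be iid signs with mean $\delta>0$, independent of $Z$. Put $Y_n:=Z_n\xi_n$ and $X_n:=(Z_n,Y_n)$. We show in section~\ref{sec:proof:examples} that $\varrho=\sqrt{\lambda(1-\delta^2)}$ and, for small $\delta$,
\[
 \limsup_{n\to\infty}\sqrt[n]{R_n}\le\varrho^4(1-\delta)^{-3}\,.
\]
\end{Exam}

\subsection{Further discussion}

The split-merge criterion is a relative of the no-diamond criterion for finite-to-one codes in symbolic dynamics~\cite[Section~8.1]{LM}. Parts~(b) and~(c) of theorem~\ref{thm:main} extend it by standard arguments. The main novelty lies in the exponential estimates.

Exponential convergence of $U_n$ was known for positive transition matrices~\cite{Birch}, for positive emission probabilities over an aperiodic chain~\cite{Pfister}, for unifilar models~\cite{TC}, under the conditions of Han \& Marcus~\cite{HM}, and for path-mergeable models~\cite{Travers}. The last condition requires that any two states can reach a common state while emitting the same word. It fails in example~\ref{ex:xor}, and also in the non-unifilar models obtained there by letting $(\xi_n)$ itself be a hidden Markov process. Without hypotheses, predictions merge by the theorem of Blackwell \& Dubins~\cite{BD}. The chain rule gives $\sum_j(U_j-L_j)\le\ld B$, and hence an error of order $1/n$; see Sharan et al.~\cite{SKLV}. We know of no earlier exponential bound covering all finite hidden Markov models.

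Definition~\ref{def:tau} adapts the $\gamma$-observability of Even-Dar, Kakade \& Mansour~\cite{EKM}. That condition asks the observation matrix to contract $\ell^1$-distances between state distributions by no more than the factor $\gamma$. In particular, the observation matrix must be injective. Under it, Golowich, Moitra \& Rohatgi~\cite{GMR} proved exponential stability of the filter, also for controlled models. They reach accuracy $\varepsilon$ after $\tilde O(\gamma^{-4}\log(1/\varepsilon))$ or $\tilde O(\gamma^{-2}\log^2(1/\varepsilon))$ steps, and show that the dependence $\gamma^{-2}$ is optimal. We share with them the idea of contracting a concave potential. An uncontrolled, time-homogeneous, $\gamma$-observable model has $\tau\le\gamma^{-2}$. There, lemma~\ref{lem:entropy} and proposition~\ref{prop:contraction} make predictions merge after $O(\gamma^{-2}\log(M/\varepsilon))$ steps, where $M$ bounds the ratio of the two priors.

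Sums of norms of exterior squares, and their submultiplicativity, were used by Benoist, Fraas, Pautrat \& Pellegrini~\cite{BFPP} for quantum trajectories under a purification hypothesis. Our argument uses this idea on the space $W$, where no such hypothesis is required. Holland~\cite{Holland} showed that $Y$ has Markov order at most $k$ exactly if all $S_w$ with $|w|=k$ have rank at most one on $V$. Theorem~\ref{thm:individual} is a quantitative version of this result. B\'eal et al.~\cite{BGJMP} used exterior squares to show that a finite Markov order is at most $\binom{\dim V}{2}$.

We do not determine the exact exponent of $R_n$ for a general lumping, and we do not prove that $\sqrt[n]{R_n}$ converges. We also do not know the best constant in place of $512$, or whether the power of $Q$ in proposition~\ref{prop:tau} has to be quadratic in $N$.

\section{Proof of exponential merging}

\subsection{Finiteness of the observation time}\label{sec:proof:tau}

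\begin{proof}[Proof of proposition~\ref{prop:tau}]
Let $D:=\dim W\le N$, and let $W_j$ consist of those $m\in W$ that vanish on all words of length at most $j$. These spaces decrease, their intersection is $\{0\}$, and $\dim W_0=D-1$. Moreover,
\[
 W_{j+1}=\{m\in W_0: S_ym\in W_j\text{ for all }y\in\cY\}\,.
\]
Hence, $W_j=W_{j+1}$ implies $W_{j+1}=W_{j+2}$, and so $W_{D-1}=\{0\}$. It follows that $\norm{\cdot}_N$ is a norm on the finite-dimensional space $W$. This gives $\gamma_N>0$.

For the second claim, choose a basis $\mathsf{P}_{x_1},\dots,\mathsf{P}_{x_D}$ of $W$. As $W_{D-1}=\{0\}$, there are words $u_1,\dots,u_D$ of length less than $D$ such that the matrix $G:=(\mathsf{P}_{x_i}(u_j))_{i,j}$ is invertible. Its entries lie in $[0,1]$ and are multiples of $Q^{-(D-1)}$. By Cramer's rule, the entries of $G^{-1}$ have modulus at most $(D-1)!\,Q^{D(D-1)}$. For $m=\sum_ic_i\mathsf{P}_{x_i}$, we have $(c_i)_i=(m(u_j))_jG^{-1}$ and $|m(u_j)|\le\norm{m}_N$. Therefore,
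\[
 \norm{m}\le\sum_i|c_i|\le N\cdot N!\,Q^{N(N-1)}\norm{m}_N\,.
\]
The claim follows from $\tau\le N/\gamma_N^2$.
\end{proof}

\subsection{A contracting potential}

For $\beta,m\in W$ with $\beta\ge0$, define
\[
 \Phi(\beta,m):=\Bigl(\norm{\beta}\,\inf_{c\in\R}\norm{m-c\beta}\Bigr)^{1/2},
 \qquad
 \Phi_n(\beta,m):=\sum_{|w|=n}\Phi(S_w\beta,S_wm)\,.
\]
Both are homogeneous of degree $1/2$ in each argument. They do not change when a multiple of $\beta$ is added to $m$. From now on, let
\[
 \theta:=2^{-1/(512\tau)}\,.
\]

\begin{Prop}\label{prop:contraction}
For all $\beta,m\in W$ with $\beta\ge0$ and all $n\ge0$, we have
\[
 \Phi_n(\beta,m)\le2\,\theta^n\,\Phi(\beta,m)\,.
\]
\end{Prop}

\begin{proof}
By definition,
\begin{equation}\label{eq:semigroup}
 \Phi_{n+j}(\beta,m)=\sum_{|w|=n}\Phi_j(S_w\beta,S_wm)\,.
\end{equation}
For each $c\in\R$, the Cauchy--Schwarz inequality and~\eqref{eq:norms} give
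\[
 \Phi_1(\beta,m)\le\sum_{y\in\cY}\bigl(\beta(y)\,\norm{S_y(m-c\beta)}\bigr)^{1/2}\le\bigl(\norm{\beta}\,\norm{m-c\beta}\bigr)^{1/2}.
\]
Thus, $\Phi_1\le\Phi$. By~\eqref{eq:semigroup}, $\Phi_n$ is non-increasing in $n$.

Choose $\ell$ attaining the minimum in definition~\ref{def:tau}. Put $\gamma:=\gamma_\ell$ and $k:=\lfloor512/\gamma^2\rfloor$. We claim that
\begin{equation}\label{eq:halving}
 \Phi_{k\ell}(\beta,m)\le\tfrac12\,\Phi(\beta,m)\,.
\end{equation}
It suffices to prove $\Phi_{k\ell}(\beta,m)\le\frac12$ whenever $\norm{\beta}=\norm{m}=1$. Indeed, homogeneity then gives $\Phi_{k\ell}(\beta,m)\le\frac12(\norm{\beta}\norm{m-c\beta})^{1/2}$ for all $\beta$, $m$ and $c$.

So let $\norm{\beta}=\norm{m}=1$, and let $m=m^+-m^-$ be the Jordan decomposition. The measures $m^\pm$ need not lie in $W$. Put
\[
 s^\pm_w:=\sqrt{\beta(w)\,m^\pm(w)}\,,\qquad
 A_n:=\sum_{\pm}\sum_{|w|=n}s^\pm_w\,,\qquad
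 \Delta^\pm_w:=\norm{m^\pm_w-\beta_w}_\ell\,,
\]
where we set $\Delta^\pm_w:=0$ if $s^\pm_w=0$. As $\norm{m^+}+\norm{m^-}=1$, we have $A_0\le\sqrt2$.

Words with $\beta(w)=0$ do not contribute to $\Phi_n$. For $\beta(w)>0$, consider
\[
 r_w:=S_wm-m(w)\beta_w=m^+(w)\,(m^+_w-\beta_w)-m^-(w)\,(m^-_w-\beta_w)\,,
\]
where a term with $m^\pm(w)=0$ is read as zero. The first expression shows that $r_w$ lies in $W$ and has total mass zero. Hence, definition~\ref{def:tau} applies to it, and the second expression yields
\[
 \Phi(S_w\beta,S_wm)^2\le\beta(w)\norm{r_w}\le\frac{\beta(w)}{\gamma}\norm{r_w}_\ell\le\frac1\gamma\sum_\pm(s^\pm_w)^2\Delta^\pm_w\,.
\]
We take square roots, sum over $w$ and apply H\"older's inequality:
\begin{equation}\label{eq:hoelder}
 \Phi_n(\beta,m)
 \le\gamma^{-1/2}\sum_{\pm}\sum_{|w|=n}s^\pm_w(\Delta^\pm_w)^{1/2}
 \le\gamma^{-1/2}A_n^{3/4}\Bigl(\sum_{\pm}\sum_{|w|=n}s^\pm_w(\Delta^\pm_w)^2\Bigr)^{1/4}.
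\end{equation}
For probability vectors $a$ and $b$, the Cauchy--Schwarz inequality gives
\[
 \Bigl(\sum_u|a_u-b_u|\Bigr)^2
 \le\sum_u(\sqrt{a_u}+\sqrt{b_u})^2\sum_u(\sqrt{a_u}-\sqrt{b_u})^2
 \le8\Bigl(1-\sum_u\sqrt{a_ub_u}\Bigr).
\]
Applied to the laws of the first $\ell$ symbols under $m^\pm_w$ and $\beta_w$, this reads
\[
 s^\pm_w(\Delta^\pm_w)^2\le8\Bigl(s^\pm_w-\sum_{|u|=\ell}s^\pm_{wu}\Bigr).
\]
If $s^\pm_w=0$, then both sides vanish. Summation shows that $A_{n+\ell}\le A_n$ and that the last bracket in~\eqref{eq:hoelder} is at most $8(A_n-A_{n+\ell})$. For multiples $n$ of $\ell$, we thus have $A_n\le\sqrt2$ and
\[
 \Phi_n(\beta,m)^4\le16\sqrt2\,\gamma^{-2}(A_n-A_{n+\ell})\,.
\]
We sum over $n=0,\ell,\dots,k\ell$. The right side telescopes and $\Phi_n$ is non-increasing, so
\[
 (k+1)\,\Phi_{k\ell}(\beta,m)^4\le16\sqrt2\,\gamma^{-2}A_0\le32\,\gamma^{-2}.
\]
As $k+1>512\gamma^{-2}$, we obtain $\Phi_{k\ell}(\beta,m)\le\frac12$. This proves~\eqref{eq:halving}.

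The space $W$ is invariant under every $S_w$, so~\eqref{eq:halving} applies to each term of~\eqref{eq:semigroup}. Hence, $\Phi_{n+k\ell}\le\frac12\Phi_n$, and $\Phi_n\le2^{-\lfloor n/(k\ell)\rfloor}\Phi$. Finally, $k\ell\le512\tau$.
\end{proof}

\subsection{From the potential to entropy}

For probability measures $\alpha$ and $\beta$ on $\Omega$, let
\[
 F_n(\alpha,\beta):=\sum_{|w|=n}\alpha(w)\KL(\alpha_w\,\|\,\beta_w)\,,
\]
where words with $\alpha(w)=0$ are omitted.

\begin{Lem}\label{lem:entropy}
Let $\alpha,\beta\in W$ be probability measures with $\alpha\le M\beta$. Then
\[
 F_n(\alpha,\beta)\le\frac{2\sqrt M}{\ln2}\,\Phi_n(\beta,\alpha)
 \quad\text{and}\quad
 \sum_{|w|=n}\alpha(w)\norm{\alpha_w-\beta_w}\le2\sqrt M\,\Phi_n(\beta,\alpha)\,.
\]
\end{Lem}

\begin{proof}
Fix $w$ with $\alpha(w)>0$. Put $t:=\frac12\norm{\alpha_w-\beta_w}\le1$ and $M':=M\beta(w)/\alpha(w)\ge1$. For every $c\in\R$,
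\[
 2\alpha(w)t=\norm{S_w\alpha-\alpha(w)\beta_w}
 \le\norm{S_w\alpha-cS_w\beta}+|c\beta(w)-\alpha(w)|
 \le2\norm{S_w\alpha-cS_w\beta}\,.
\]
Therefore,
\begin{equation}\label{eq:tphi}
 \alpha(w)\sqrt{tM'}=\sqrt{M\beta(w)\alpha(w)t}\le\sqrt M\,\Phi(S_w\beta,S_w\alpha)\,.
\end{equation}
Since $t\le\sqrt{tM'}$, the second claim follows.

The density $f:=d\alpha_w/d\beta_w$ is at most $M'$. The expression $f\ln f-f+1$ is at most $1-f$ where $f\le1$, and at most $(f-1)\ln M'$ where $f>1$. Both $(1-f)^+$ and $(f-1)^+$ have integral $t$ under $\beta_w$. Hence,
\[
 \ln2\cdot\KL(\alpha_w\,\|\,\beta_w)=\int(f\ln f-f+1)\,d\beta_w\le t(1+\ln M')\le2\sqrt{tM'}\,.
\]
Together with~\eqref{eq:tphi}, this gives the first claim.
\end{proof}

\begin{Prop}\label{prop:initial}
For every initial distribution and every $n\in\N$,
\[
 0\le J_n:=H(X_0|Y_{[0,n-1]})-H(X_0|Y_{[0,\infty)})\le6\sqrt B\,\theta^n\,.
\]
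\end{Prop}

\begin{proof}
Let $\nu_y:=\nu(g^{-1}(y))$. For $\nu_y>0$, the law of $Y_\N$ given $Y_0=y$ is
\[
 \beta^y:=\frac1{\nu_y}\sum_{x\in g^{-1}(y)}\nu(x)\,\mathsf{P}_x\in W\,.
\]
If $g(x)=y$ and $\nu(x)>0$, then $\mathsf{P}_x\le(\nu_y/\nu(x))\,\beta^y$. Also, $\Phi(\beta^y,\mathsf{P}_x)\le1$. We write mutual information as an average of relative entropies, and apply lemma~\ref{lem:entropy} and proposition~\ref{prop:contraction}:
\begin{align*}
 J_n=I(X_0;Y_{[n,\infty)}|Y_{[0,n-1]})
 &=\sum_{x:\,\nu(x)>0}\nu(x)\,F_{n-1}(\mathsf{P}_x,\beta^{g(x)})\\
 &\le\frac{4\theta^{n-1}}{\ln2}\sum_y\sum_{x\in g^{-1}(y)}\sqrt{\nu(x)\nu_y}
 \le\frac{4\theta^{n-1}}{\ln2}\sqrt B\,.
\end{align*}
As $\theta\ge2^{-1/512}$, we have $4/\ln2\le6\theta$.
\end{proof}

\section{Proof of the asymptotic expansion}\label{sec:proof:main}

\begin{proof}[Proof of theorem~\ref{thm:main}(a)]
For $k\in\N$, define column vectors by
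\[
 b_k(x):=H(X_1|Y_{[k]},X_0=x)\,,\qquad b(x):=H(X_1|Y_\N,X_0=x)\,.
\]
Proposition~\ref{prop:initial}, for the initial distribution $P(x,\cdot)$, gives $0\le b_k-b\le6\sqrt B\,\theta^k$. For the initial distribution $\nu P$, it gives $H(X_1|Y_{[n]})=H(X_1|Y_\N)+O(\theta^n)$. By the chain rule and the Markov property,
\begin{align*}
 H(X_{[n]}|Y_{[n]})
 &=H(X_1|Y_{[n]})+\sum_{t=1}^{n-1}H(X_{t+1}|X_t,Y_{[t+1,n]})\\
 &=H(X_1|Y_{[n]})+\sum_{t=1}^{n-1}\nu P^tb+\sum_{k=1}^{n-1}\nu P^{n-k}(b_k-b)\,.
\end{align*}
Put $\Lambda:=\pi b$. The first sum in the last line equals
\[
 (n-1)\Lambda+\sum_{t=1}^{n-1}(\pi_t-\pi)b+\sum_{t=1}^{n-1}(\nu P^t-\pi_t)b\,.
\]
Here, the middle term is $d$-periodic in $n$. By~\eqref{eq:mixing}, the last term is a constant plus $O(\sigma^n)$. Again by~\eqref{eq:mixing}, the second sum equals
\[
 \sum_{k=1}^\infty\pi_{n-k}(b_k-b)+O\Bigl(\theta^n+\sum_{k=1}^{n-1}\sigma^{n-k}\theta^k\Bigr),
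\]
and the series is $d$-periodic in $n$. This proves~\eqref{eq:expansion} for every $\rho>\max\{\sigma,\theta\}$.

Let $\eta(x)$ be the entropy of $P(x,\cdot)$. Then $H(X_{[n]})=H(X_1)+\sum_{t=1}^{n-1}\nu P^t\eta$ has an expansion of the same form. Hence, so has $H(Y_{[n]})=H(X_{[n]})-H(X_{[n]}|Y_{[n]})$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(b)]
Both $\Lambda=\pi b$ and $\cK$ depend on $\nu$ only through $\pi$. So we may assume $\nu=\pi$, and then $\Lambda=H(X_1|X_0,Y_\N)$.

If $\cK=\infty$, then $X_1$, $X_n$ and $Y_{[n]}$ almost surely determine $X_{[n]}$. Thus, $H(X_{[n]}|Y_{[n]})\le2\ld B$ and $\Lambda=0$.

If $\cK<\infty$, take two paths realising $\cK$. The first entries of $\mathbf{x}'$ and $\mathbf{x}''$ differ. Otherwise, their common first entry, which lies in the support of $\pi$, would start a shorter pair. So $X_1$ is not determined by $X_0$, $Y_{[\cK]}$ and $X_{\cK+1}$. The Markov property gives
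\[
 \Lambda\ge H(X_1|X_0,Y_\N,X_{\cK+1})=H(X_1|X_0,Y_{[\cK]},X_{\cK+1})>0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(c)]
If $\cK=\infty$, then a path is determined by its image and its two endpoints. Hence, $T_n\le B^2$.

Let $\cK<\infty$. As $\pi$ has full support, the law of $X$ is absolutely continuous with respect to the stationary law. So we may assume $\nu=\pi$. Then $X$ and $Y$ are stationary and ergodic, and $\Lambda$ is the difference of their entropy rates. Let $p_n$ be the conditional probability of the realised path $X_{[n]}$ given $Y_{[n]}$. The Shannon--McMillan--Breiman theorem, applied to $X$ and to $Y$, shows that $p_n^{-1/n}\to2^\Lambda$ almost surely. Given $Y_{[n]}$, there are $T_n$ possible paths, whence
\[
 \Prob\bigl(p_n\le1/(n^2T_n)\bigr)\le n^{-2}\,.
\]
By the Borel--Cantelli lemma, almost surely $T_n>1/(n^2p_n)$ for all large $n$.
\end{proof}

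\section{Proofs for the stationary setting}

\subsection{The explicit bound}\label{sec:proof:stationary}

\begin{proof}[Proof of theorem~\ref{thm:stationary}]
As $Y_0$ is a function of $X_0$, we have $U_j-L_j=I(X_0;Y_j|Y_{[0,j-1]})$. The chain rule gives $\sum_{j\ge n}(U_j-L_j)=J_n$. Hence,~\eqref{eq:bound} follows from $L_j\le h\le U_j$ and proposition~\ref{prop:initial}. In particular, $R_0$ is finite. By stationarity,
\[
 H(Y_{[n]})=\sum_{j=0}^{n-1}U_j=nh+R_0-R_n\,,
 \qquad
 H(X_{[n]})=nH(X_1|X_0)+I(X_0;X_1)\,.
\]
Subtracting gives~\eqref{eq:stationary}, with $\Lambda=H(X_1|X_0)-h$.
\end{proof}

\subsection{The two-sided bound}\label{sec:proof:individual}

\begin{proof}[Proof of theorem~\ref{thm:individual}]
The letter $C$ denotes constants that depend neither on $n$ nor on the words involved. We collect three facts.

First, for $\beta,m\in V$ with $\beta\ge0$,
\begin{equation}\label{eq:wedge}
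 \Phi(\beta,m)^2\le\norm{\beta\wedge m}\le2\,\Phi(\beta,m)^2\,.
\end{equation}
The left inequality holds because $\norm{\beta}m-m(\Omega)\beta$ is a marginal of $\beta\wedge m$. The right one follows from $\beta\wedge m=\beta\wedge(m-c\beta)$.

Second, let $1/M$ be the least positive entry of $\nu$. Each prediction $q_v$ is a mixture of measures $\mathsf{P}_x$ with $\nu(x)>0$, and $q=\sum_x\nu(x)\mathsf{P}_x$. Hence, $q_v\le Mq$.

Third, stationarity and the chain rule give
\begin{equation}\label{eq:past}
 \sum_{|v|=k}q(v)\,F_n(q_v,q)
 =I(Y_{[k]};Y_{[k+n+1,\infty)}|Y_{[k+1,k+n]})
 =\sum_{j\ge n}(U_j-U_{j+k})\,.
\end{equation}
By monotone convergence, this increases to $R_n$ as $k\to\infty$.

\emph{Upper bound.} By lemma~\ref{lem:entropy},~\eqref{eq:wedge} and $\norm{q\wedge q_v}\le2$,
\[
 F_n(q_v,q)\le C\,\Phi_n(q,q_v)\le C\sum_{|w|=n}\norm{S_wq\wedge S_wq_v}^{1/2}\le C\psi_n\,.
\]
With~\eqref{eq:past}, this gives $R_n\le C\psi_n$.

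\emph{Lower bound.} Choose words $v_i$ such that the predictions $\alpha^i:=q_{v_i}$ form a basis of $V$. The $\alpha^i\wedge\alpha^j$ with $i<j$ form a basis of $\Ext V$, so
\begin{equation}\label{eq:basis}
 \norm{\Ext S_w}\le C\sum_{i<j}\norm{S_w\alpha^i\wedge S_w\alpha^j}\,.
\end{equation}
If $q(w)=0$, then $S_w$ vanishes on $V$, because $\alpha^i\le Mq$. For $q(w)>0$, put $z^i_w:=S_w\alpha^i-\alpha^i(w)q_w$. Then
\[
 S_w\alpha^i\wedge S_w\alpha^j=z^i_w\wedge S_w\alpha^j+\alpha^i(w)\,q_w\wedge z^j_w\,,
\]
and this has norm at most $2Mq(w)(\norm{z^i_w}+\norm{z^j_w})$. Summing over words of length $n$ with $q(w)>0$, the Cauchy--Schwarz inequality yields
\[
 \psi_n\le C\sum_w\Bigl(q(w)\sum_i\norm{z^i_w}\Bigr)^{1/2}\le C\Bigl(\sum_i\sum_w\norm{z^i_w}\Bigr)^{1/2}.
\]
We have $\norm{z^i_w}=\alpha^i(w)\norm{\alpha^i_w-q_w}$. Jensen's inequality, Pinsker's inequality and~\eqref{eq:past} give
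\[
 \Bigl(\sum_w\norm{z^i_w}\Bigr)^2\le\sum_w\alpha^i(w)\norm{\alpha^i_w-q_w}^2\le2F_n(\alpha^i,q)\le\frac{2R_n}{q(v_i)}\,.
\]
Thus, $\psi_n^4\le CR_n$, which completes~\eqref{eq:twosided}.

\emph{The value of $\varrho$.} From~\eqref{eq:basis},~\eqref{eq:wedge} and proposition~\ref{prop:contraction}, we get
\[
 \psi_n\le C\sum_{i<j}\Phi_n(\alpha^i,\alpha^j)\le C\theta^n.
\]
Hence, $\varrho\le\theta$. If the lumping is weakly $k$-lumpable, then $R_k=0$, so $\psi_k=0$ and $\varrho=0$.

Conversely, let $\varrho=0$. Let $G_w$ be the matrix of $\Ext S_w$ in a fixed basis, and let $a_n$ be the sum of the squares of all entries of all $G_w$ with $|w|=n$. Then $a_n\le C\psi_n^4$, so $\sum_na_nz^n$ is an entire function. Furthermore, $a_n$ is a fixed linear functional of $\bigl(\sum_yG_y\otimes G_y\bigr)^n$, so this function is rational. Hence, it is a polynomial. For large $k$, we obtain $a_k=0$, then $\psi_k=0$, and finally $R_k=0$.
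\end{proof}

\subsection{The examples}\label{sec:proof:examples}

\begin{proof}[Details for example~\ref{ex:xor}]
The measure $\mathsf{P}_x$ depends only on the second coordinate of $x$, and we call its two values $\mathsf{P}_\pm$. The elements of $W$ with total mass zero are the multiples of $\mathsf{P}_+-\mathsf{P}_-$. This difference has norm at most $2$, and $\norm{\mathsf{P}_+-\mathsf{P}_-}_1=2\delta$. So $\gamma_1\ge\delta$ and $\tau\le\delta^{-2}$.

The block $X_{[n]}$ is equivalent to $s=\xi_{[0,n]}$, and $Y_{[n]}$ determines exactly the pair $\{s,-s\}$. Let $p$ be the law of $s$. The entropy of $(t,1-t)$ lies between $2\min\{t,1-t\}$ and $2\sqrt{t(1-t)}$. Therefore,
\[
 \sum_s\min\{p(s),p(-s)\}\le H(X_{[n]}|Y_{[n]})\le\sum_s\sqrt{p(s)p(-s)}=(1-\delta^2)^{(n+1)/2}.
\]
In particular, $\Lambda=E=0$ and the middle term is $R_n$. For odd $n$, at least $2^{n+1}/(n+2)$ sequences $s$ have sum zero. They contribute at least $(1-\delta^2)^{(n+1)/2}/(n+2)$ to the left side. As $R_n$ is monotone, $\sqrt[n]{R_n}\to\sqrt{1-\delta^2}$. For $\delta^2\le1/2$, this limit is at least $2^{-\delta^2}\ge2^{-1/\tau}$.

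Since $Y$ is not iid, $V=W$ has dimension two. For signs $y$ and $e$, we have $S_y\mathsf{P}_e=\frac12(1+\delta ey)\mathsf{P}_{ey}$. Thus, $\norm{\Ext S_y}=|\det S_y|=(1-\delta^2)/4$ and $\psi_n=(1-\delta^2)^{n/2}$.
\end{proof}

\begin{proof}[Details for example~\ref{ex:noise}]
Again, $V=W$ has dimension two, with a basis indexed by the value of $Z_0$. The matrix of $S_y$ is the product of the transition matrix of $Z$ and the diagonal matrix with entries $(1\pm\delta y)/2$. So $\norm{\Ext S_w}=(\lambda(1-\delta^2)/4)^{|w|}$ and $\varrho=\sqrt{\lambda(1-\delta^2)}$.

All conditional probabilities of a single symbol are at least $\kappa:=(1-\delta)/2$. Let $\alpha=q_v$ and $|w|=j$. Bounding relative entropy by the $\chi^2$-divergence, the relative entropy between the laws of the first symbol under $\alpha_w$ and $q_w$ is at most
\[
 C\norm{\alpha_w-q_w}^2\le C\norm{\alpha_w\wedge q_w}^2\le\frac{C\norm{\Ext S_w}^2}{\alpha(w)^2q(w)^2}\,.
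\]
Averaging this relative entropy with weights $q(v)\alpha(w)$ over $|v|=k$ and $|w|=j$ gives $U_j-U_{j+k}$. We use $\alpha(w),q(w)\ge\kappa^j$ and let $k\to\infty$:
\[
 U_j-h\le C\,2^j\Bigl(\frac{\lambda(1-\delta^2)}4\Bigr)^{2j}\kappa^{-3j}=C\bigl(\varrho^4(1-\delta)^{-3}\bigr)^j.
\]
For small $\delta$, the base is less than $1$. Summing over $j\ge n$ proves the claim.
\end{proof}

\end{document}
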